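\documentclass[11pt,twoside,reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NK}{{\mathcal N}_K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Nonradial nodal solutions]{Liouville theorem and a priori estimates\\ for nodal solutions without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radial solutions of subcritical Lane--Emden equations and Schr\"odinger systems are known to be controlled by their number of zeros. We show that the geometry of the nodal set controls all solutions, with no symmetry assumption, in every dimension and in the whole Sobolev subcritical range. In the plane, a bound on the number of sign changes along lines suffices. In higher dimensions we also bound the total curvature of hyperplane sections of the nodal set. Under this condition, which holds for radial functions with bounded zero number, we prove a Liouville theorem, universal estimates in arbitrary domains, and a priori bounds for the Dirichlet problem. The results cover the scalar equation $-\Delta u=|u|^{p-1}u$ and the symmetric two-component Schr\"odinger system with any coupling $\beta\ne-1$. For cubic problems in analytic domains of dimension two or three, the nodal condition is also necessary for an a priori bound.

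\medskip
\noindent\textbf{Keywords.} Liouville theorem, a priori estimate, nodal set, elliptic system, Schr\"odinger equation

\medskip
\noindent\textbf{AMS Classification.} 35B05, 35B08, 35B45, 35B53, 35J47, 35J61
\end{abstract}

\maketitle

\section{Introduction and main results}

Our model problem is
\begin{equation}\label{Sch}
\left.\begin{aligned}
-\Delta u+\lambda u+\gamma v&=|u|^{2q+2}u+\beta|v|^{q+2}|u|^qu,\\
-\Delta v+\lambda v+\gamma u&=|v|^{2q+2}v+\beta|u|^{q+2}|v|^qv,
\end{aligned}\ \right\}\quad\hbox{in }\Omega\subset\R^n,
\end{equation}
where $n\ge2$, $\lambda,\gamma,\beta\in\R$ and $p:=2q+3\in(1,p_S)$. Here $p_S:=(n+2)/(n-2)$ if $n\ge3$, and $p_S:=\infty$ if $n=2$. The choice $v=0$, $\lambda=\gamma=0$ gives the equation
\begin{equation}\label{LE}
-\Delta u=|u|^{p-1}u.
\end{equation}

Equation \eqref{LE} has no positive entire solution, and this yields a priori bounds for positive solutions of related problems \cite{GS,GS2,PQS}. For \eqref{Sch} with $\lambda=\gamma=0$, nontrivial nonnegative entire solutions are excluded if $\beta>-1$ and either $n\le4$ or $p<(n-1)/(n-3)$; see \cite{DWW,QS}. They can exist for larger subcritical $p$ \cite{BY}, and for $\beta\le-1$ the Dirichlet problem has unbounded sequences of positive solutions \cite{DWW,WW}. Sign-changing solutions are not a priori bounded even for \eqref{LE}.

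In these situations one has to restrict the oscillation of solutions. One way is to bound the Morse index \cite{BL,Fa}. Another is to bound the number of zeros of radial solutions \cite{BDW,BPQ}. The closest result to ours is due to Quittner \cite{Q}. For $n\le3$ and $\beta\ne-1$, he proved a Liouville theorem and a priori estimates for radial solutions of \eqref{Sch} such that $u$, $v$, $u+v$ and $u-v$ have a bounded number of sign changes.

We ask whether the nodal set still controls the solution when there is no symmetry. We know of no such a priori estimate, even for \eqref{LE}. Counting nodal domains is not enough: in $\R^3$, equation \eqref{LE} has a bounded solution whose nodal set is a helicoid \cite{AKW}. We use the following substitute for the zero number.

Fix a positive integer $K$. A \emph{disc} is an open $(n-1)$-dimensional ball in an affine hyperplane of $\R^n$. Let $D$ be a disc, $w\in C(D)$, and let $Q\subset D\setminus w^{-1}(0)$ be compact. We call $\Gamma=g^{-1}(0)$ \emph{admissible} for $Q$ if $g\in C^\infty(D)$, $\nabla g\ne0$ on $\Gamma$, $gw>0$ on $Q$, and almost every line in the hyperplane meets $\Gamma$ in at most $K$ points. Set
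$$
\tau(w,D):=\sup_Q\ \inf_{\Gamma\ \rm admissible}\ \int_\Gamma|A|^{n-2}\,d{\mathcal H}^{n-2},
$$
where $A$ is the second fundamental form of $\Gamma$ in $D$ and $\inf\emptyset:=\infty$. If $n=2$, then $\Gamma$ has at most $K$ points and the integral is their number. Define
$$
\NK(\Omega):=\{w\in C(\Omega):\ \tau(w,D)\le K\hbox{ for every disc }D\subset\Omega\}.
$$
The sets $Q$ and $\Gamma$ only serve to accommodate singular nodal sets. If $w$ is smooth and $0$ is a regular value of $w|_D$, one can take $g=w$. Thus the condition has the following meaning.
\begin{itemize}
\item If $n=2$, then $w\in\NK(\Omega)$ if and only if $w$ changes sign at most $K$ times on every segment in $\Omega$.
\item If $n=3$, we require in addition that plane sections of the nodal set have total curvature at most $K$.
\item In any dimension, a radial function with $z$ sign changes belongs to $\NK$ for $K\ge C(n)z$. Indeed, one can take for $\Gamma$ a section of at most $z$ concentric spheres.
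\end{itemize}

We consider systems
\begin{equation}\label{Sys}
-\Delta U=F(U),\qquad U=(u_1,\dots,u_N),\quad F=\nabla G,
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(G1)] $G\in C^1(\R^N)$ is homogeneous of degree $p+1$ and even in each variable, and $F$ is locally H\"older continuous.
\item[(G2)] If $0\le U\le\tilde U$ componentwise and $u_i=\tilde u_i$, then $F_i(U)\le F_i(\tilde U)$.
\item[(G3)] $F(U)\ne0$ for $U\ne0$.
\end{itemize}
No sign condition is imposed on $G$. These assumptions hold for \eqref{LE}. We will see that they also hold for the nonlinearity in \eqref{Sch} whenever $\beta\ne-1$, after a rotation of the unknowns if $\beta<0$. All solutions are classical.

\begin{theorem}\label{thmL}
Let $n\ge2$, $1<p<p_S$, and assume {\rm(G1)--(G3)}. If $U$ solves \eqref{Sys} in $\R^n$ and $u_1,\dots,u_N\in\NK(\R^n)$ for some $K$, then $U\equiv0$. The same is true for bounded solutions in a half-space which vanish on its boundary.
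\end{theorem}

In particular, every nontrivial solution of \eqref{LE} in the plane has arbitrarily many sign changes on suitable lines. Since the class $\NK$ is invariant under scaling and closed under limits, Theorem~\ref{thmL} gives estimates for the perturbed system
\begin{equation}\label{Pert}
-\Delta U=F(U)+\tilde F(x,U)\quad\hbox{in }\Omega,\qquad |\tilde F(x,U)|\le C_0(1+|U|^{p_0}),\quad 0\le p_0<p.
\end{equation}

\begin{theorem}\label{thmE}
Let $n,p,G$ be as in Theorem~\ref{thmL}, and let $U$ solve \eqref{Pert} with $u_1,\dots,u_N\in\NK(\Omega)$.

{\rm(i)} There exists $C=C(n,G,K,C_0,p_0)$ such that, for any domain $\Omega$,
$$|U(x)|\le C\bigl(1+\dist(x,\partial\Omega)^{-2/(p-1)}\bigr),\qquad x\in\Omega.$$
If $\tilde F=0$, then the term $1$ can be omitted.

{\rm(ii)} If $\Omega$ is bounded and of class $C^2$, and $U=0$ on $\partial\Omega$, then $\|U\|_\infty\le C(\Omega,G,K,C_0,p_0)$.
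\end{theorem}

In the physical dimensions, and for analytic data, no weaker condition can give an a priori bound. The next theorem is a nodal counterpart of the result of Bahri and Lions \cite{BL}, in which boundedness is characterized by the Morse index.

\begin{theorem}\label{thmC}
Let $n\in\{2,3\}$, and let $p,G$ be as in Theorem~\ref{thmL}. Assume that $G$ is a polynomial, $\tilde F(x,U)=BU$ with a symmetric matrix $B$, and $\Omega$ is bounded with real analytic boundary. A set of solutions of \eqref{Pert} vanishing on $\partial\Omega$ is bounded in $L^\infty$ if and only if there exists $K$ such that all components of all these solutions belong to $\NK(\Omega)$.
\end{theorem}

For the model problem we obtain the following.

\begin{corollary}\label{corS}
Let $n\ge2$, $p=2q+3\in(1,p_S)$ and $\beta\ne-1$. Let ${\mathcal K}$ be the set of solutions of \eqref{Sch} such that
$$u,v\in\NK(\Omega)\ \hbox{ if }\beta\ge0,\qquad u+v,\,u-v\in\NK(\Omega)\ \hbox{ if }\beta<0.$$
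If $\Omega=\R^n$ and $\lambda=\gamma=0$, then ${\mathcal K}=\{(0,0)\}$. For arbitrary $\lambda,\gamma$, the solutions in ${\mathcal K}$ satisfy the estimates of Theorem~\ref{thmE}. If $q=0$, $n\le3$ and $\Omega$ is bounded with analytic boundary, then every bounded set of solutions of the Dirichlet problem is contained in ${\mathcal K}$ for some $K$.
\end{corollary}

For $\beta\ne-1$, this extends the radial Liouville theorem and the elliptic estimates of \cite{Q} to nonradial solutions, general domains and all dimensions, and only two of the four nodal conditions are needed. For instance, consider an unbounded sequence of positive solutions $(u_k,v_k)$ from \cite{DWW}, with $\beta<-1$, in a planar domain. Then the number of intersections of $u_k$ and $v_k$ along suitable segments tends to infinity.

The proof of Theorem~\ref{thmL} uses the stress tensor of $U$. In the subcritical case its trace is positive on average. The main step, Lemma~\ref{lemT}, shows that the stress is nonpositive on average in every direction along which no component changes sign. The nodal hypothesis and a dimension reduction then produce a solution which has this property along a subspace and decays away from it. This is incompatible with the positive trace.

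Lemma~\ref{lemT} is proved by taking running minima along lines. It was suggested by Brock's continuous Steiner symmetrization \cite{Br} and by the use of superlevel intervals on lines in the proof of the Lane--Emden conjecture \cite{OA}, but no result of those papers is used. The selection of concentration points is a variant of the doubling method of \cite{PQS}. In the half-space we use the identity of Esteban and Lions \cite{EL}; see \cite{DW} for a related reduction for nonnegative solutions.

\begin{remark}\rm
(i) The condition $p<p_S$ is optimal, because \eqref{LE} has positive entire solutions for $p\ge p_S$. The condition on $u-v$ in Corollary~\ref{corS} cannot be omitted, by \cite{DWW,BY}.

(ii) We do not know whether a bound on the sign changes along lines suffices by itself when $n\ge3$. For $n\ge4$ our curvature condition is more restrictive than for $n=3$, since $\tau$ can be infinite where two nodal sheets cross. The case $\beta=-1$, in which nonzero constant solutions exist, is not covered. For radial solutions it is treated in \cite{Q}.
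\end{remark}

\section{Proofs}

Throughout this section we assume (G1)--(G3) and put
$$\alpha:=\frac2{p-1},\qquad m:=2\alpha+2=(p+1)\alpha.$$
The condition $p<p_S$ is equivalent to $m>n$. We write $B(x,R)$ for balls in $\R^n$, and $B_R:=B(0,R)$. A two-dimensional plane $P$ is called \emph{striped} for $w$ if there is a direction in $P$ such that $w$ changes sign on no line in $P$ with that direction.

\begin{lemma}\label{lemtau}
{\rm(i)} The number $\tau(w,D)$ depends only on the sign of $w$ and is invariant under similarities. If $D_1,\dots,D_J\subset D$ are disjoint discs, then $\sum_j\tau(w,D_j)\le\tau(w,D)$.

{\rm(ii)} If $w_k\to w$ locally uniformly and the discs $D_k$ converge to $D$, then $\tau(w,D)\le\liminf\tau(w_k,D_k)$.

{\rm(iii)} A function in $\NK(\R^n)$ changes sign at most $K$ times on every line.

{\rm(iv)} Let $n\ge3$, let $H$ be a hyperplane, and let $\tau(w,D)=0$ for all discs $D\subset H$. Then every two-dimensional plane $P\subset H$ is striped for $w$.
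\end{lemma}

\begin{proof}
Part (i) follows from the definition. In (ii), we may assume $D_k=D$ after applying similarities which tend to the identity. Then it suffices to note that $w_kw>0$ on any given $Q$ for $k$ large. For (iii), let $Q$ consist of small closed balls around points of a line at which the signs of $w$ alternate. An open set of lines meets all these balls in the same order, and an admissible $\Gamma$ meets each such line between consecutive balls.

To prove (iv), exhaust $H$ by discs $D_k$ and $H\setminus w^{-1}(0)$ by compact sets $Q_k\subset D_k$. By Crofton's formula, the area of an admissible $\Gamma\subset D_k$ is bounded in terms of $K$ and $D_k$. By H\"older's inequality we can therefore choose $\Gamma_k$, admissible for $Q_k$, with $\int_{\Gamma_k}|A|\le2^{-k}$.

Almost every translate of $P$ in $H$ is transversal to all $\Gamma_k$. Let $\nu_P$ be the projection of the unit normal of $\Gamma_k$ onto the direction of $P$. The section curve has curvature at most $|A|/|\nu_P|$, and the projection of $\Gamma_k$ along $P$ has Jacobian $|\nu_P|$. By the coarea formula, for almost every translate the total curvature of its intersection with $\Gamma_k$ tends to zero. A limit of striped planes is striped, so we may assume that this holds for $P$ itself.

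Suppose that $P$ is not striped. Take a segment in $P$ with opposite signs of $w$ at its endpoints. For $k$ large it meets a component of $\Gamma_k\cap P$. The tangent direction of this arc is almost constant, so a subsequence of these arcs converges to a full line $L$. Since $\Gamma_k\cap Q_k=\emptyset$, we have $w=0$ on $L$. There is also a segment parallel to $L$ with opposite signs at its endpoints. It gives, along a further subsequence, a line $L'$ which meets this segment and on which $w=0$. Hence $L'$ is not parallel to $L$. For $k$ large, two different components of $\Gamma_k\cap P$ must then cross, which is impossible.
\end{proof}

For $w\in C(\R^n)$, let $X(w)$ be the set consisting of $0$ and of all vectors $e$ such that $w$ changes sign on no line parallel to $e$.

\begin{lemma}\label{lemX}
Let $w$ be a component of a solution $U$ of \eqref{Sys} in $\R^n$.

{\rm(i)} $X(w)$ is a linear subspace, and the sign of $w$ is invariant under translations in $X(w)$.

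{\rm(ii)} Let $n\ge3$ and $e\notin X(w)$. If all two-dimensional planes parallel to $e$ are striped for $w$, then $\dim X(w)=n-1$.
\end{lemma}

\begin{proof}
Put $\bar U:=(|u_1|,\dots,|u_N|)$. By (G1) and (G2), in any domain where $u_i$ does not change sign,
\begin{equation}\label{abs}
-\Delta|u_i|=F_i(\bar U)\ge F_i(0,\dots,0,|u_i|,0,\dots,0)\ge-C|u_i|^p.
\end{equation}
Thus the strong maximum principle and Hopf's lemma apply there.

If $e\in X(w)\setminus\{0\}$ and $w(x)>0$, then $w\ge0$ in a tube around $x+\R e$, hence $w>0$ in this tube. The same holds for negative values. This proves (i).

In (ii) we may assume $|e|=1$ and $w(a)>0>w(a+se)$ for some $a$ and $s>0$. For $\delta>0$ small, consider the balls $B(a+te,\delta(2s-t))$, $0\le t\le s$. There is a first $t>0$ for which the closed ball contains a zero $x_0$ of $w$. Since $t$ is the first such value, the outer normal $\nu$ at $x_0$ satisfies $\nu\cdot e\ge\delta$. By Hopf's lemma, $\nabla w(x_0)$ is a negative multiple of $\nu$.

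Let $0\ne\xi\perp\nu$. In the plane $x_0+{\rm span}(e,\xi)$ the stripes must have direction $\xi$, because $w$ changes sign at $x_0$ in every other direction. Hence $\pm w\le0$ on the hyperplane $x_0\pm te+\nu^\perp$ for all small $t>0$. These inequalities are strict by the strong maximum principle. Consequently $w$ changes sign on every line transversal to $\nu^\perp$. In every plane parallel to $e$ and $\xi$, the stripes therefore have direction $\xi$. Thus $X(w)=\nu^\perp$.
\end{proof}

Next we describe where a nontrivial bounded solution $U$ of \eqref{Sys} in $\R^n$ concentrates. Given $M\ge4$, set
$$\ell(y):=|U(y)|^{-1/\alpha}\in(0,\infty],\qquad \varrho(x):=\min_{y\in\R^n}\Bigl(\ell(y)+\frac{|x-y|}M\Bigr).$$
Then $\inf\ell>0$, $\varrho\le\ell$, and $\varrho$ is Lipschitz with constant $1/M$. Interior gradient estimates give
\begin{equation}\label{point}
|U|\le\varrho^{-\alpha},\qquad|\nabla U|\le C\varrho^{-\alpha-1}.
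\end{equation}
We call $y$ an \emph{$M$-peak} if $\varrho(y)=\ell(y)$. Every minimizer in the definition of $\varrho(x)$ is an $M$-peak. At an $M$-peak $y$, the rescaled solution $U^y(z):=\ell(y)^\alpha U(y+\ell(y)z)$ satisfies
\begin{equation}\label{peak}
|U^y(0)|=1,\qquad|U^y|\le2^\alpha\ \hbox{ in }B_{M/2}.
\end{equation}
Fix a maximal family of $M$-peaks $y_j$ such that the balls $B(y_j,M\ell_j/2)$ are disjoint, where $\ell_j:=\ell(y_j)$. Given a sequence $R_k\to\infty$, we write
$$U_k(x):=R_k^\alpha U(R_kx),\qquad\varrho_k(x):=\frac{\varrho(R_kx)}{R_k},\qquad I_k:=\int_{B_1}|\nabla U_k|^2,$$
and $y_{kj}:=y_j/R_k$, $\ell_{kj}:=\ell_j/R_k$, $B_{kj}:=B(y_{kj},M\ell_{kj}/2)$. Constants may depend on $U$ and $M$, but not on $k$.

\begin{lemma}\label{lemP}
One can choose $R_k\to\infty$ such that $I_k\to\infty$,
\begin{equation}\label{cover}
\varrho_k(x)^{-m}\le C+C\sum_{j\in J_k(x)}(\ell_{kj}+|x-y_{kj}|)^{-m},
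\end{equation}
where $J_k(x):=\{j:M\ell_{kj}+|x-y_{kj}|<1/2\}$, and
\begin{equation}\label{energy}
\int_{B_4}\varrho_k^{-m}+\sum_{B_{kj}\subset B_5}\ell_{kj}^{n-m}\le CI_k.
\end{equation}
\end{lemma}

\begin{proof}
By (G3), $U$ is not constant. The function $I(R):=\int_{B_R}|\nabla U|^2$ is therefore positive for $R$ large, and it is at most $CR^n$. Hence $I(5R_k)\le5^{n+1}I(R_k)$ for some sequence $R_k\to\infty$. We have $I_k=R_k^{m-n}I(R_k)\to\infty$.

Given $x$, let $y$ be a minimizer in the definition of $\varrho(x)$. By maximality, $|y-y_j|<M(\ell(y)+\ell_j)/2$ for some $j$. The Lipschitz bound for $\varrho$ gives $|\ell(y)-\ell_j|<(\ell(y)+\ell_j)/2$, so $\ell_j<3\ell(y)$. It follows that
$$\ell_j+|x-y_j|/M\le5\varrho(x).$$
After rescaling, either $\varrho_k(x)\ge1/(10M)$ or this index $j$ belongs to $J_k(x)$. This proves \eqref{cover}.

By \eqref{peak}, compactness and (G3), we have $\int_{B_1}|\nabla U^y|^2\ge c>0$ for all $M$-peaks $y$. Thus $\int_{B_{kj}}|\nabla U_k|^2\ge c\,\ell_{kj}^{n-m}$, which bounds the sum in \eqref{energy}. If $j\in J_k(x)$, then $B_{kj}\subset B(x,1/2)$. Integrating \eqref{cover} and using $m>n$, we obtain the rest of \eqref{energy}.
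\end{proof}

The stress tensor
$$T:=\sum_i\nabla u_i\otimes\nabla u_i-\Bigl(\frac12|\nabla U|^2-G(U)\Bigr){\rm Id}$$
satisfies $|T|\le C\varrho^{-m}$. Since $U\cdot F(U)=(p+1)G(U)$, we also have
\begin{equation}\label{trace}
{\rm div}\,T=0,\qquad\tr T=\Bigl(1-\frac nm\Bigr)|\nabla U|^2-\frac n{2(p+1)}\Delta|U|^2.
\end{equation}
We denote by $T_k$ the stress tensor of $U_k$. By \eqref{point}, \eqref{energy} and H\"older's inequality,
\begin{equation}\label{L2}
\int_{B_4}|U_k|^2\le CI_k^{2/(p+1)}=o(I_k).
\end{equation}

\begin{lemma}\label{lemT}
Let $U$ be a nontrivial bounded solution of \eqref{Sys} in $\R^n$, and let $e$ be a unit vector in $\bigcap_iX(u_i)$. If $0\le\phi\in C_c^\infty(B_2)$, then
$$\limsup_{k\to\infty}\frac1{I_k}\int\phi\ e\cdot T_ke\le0.$$
\end{lemma}

\begin{proof}
We omit the index $k$ from $U_k,T_k,\varrho_k$, and write $x=(x',t)$ with $e=(0,1)$. By Lemma~\ref{lemX}, $\{u_i\ne0\}=\omega_i\times\R$ for some open sets $\omega_i$. Fix $t$, and define $W=(w_1,\dots,w_N)$ by
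$$w_i(x',h):=\min_{|s|\le h}|u_i(x',t+s)|,\qquad h\ge0.$$
The function $w_i$ is Lipschitz and nonincreasing in $h$, and it vanishes for $x'\notin\omega_i$. Derivatives of $W$ are taken in the variables $(x',h)$.

\smallskip
{\it Step 1: $W$ is a supersolution.}
Let $x_0'\in\omega_i$ and $h_0>0$, and let the minimum defining $w_i(x_0',h_0)$ be attained at $s_0$. Choose $\sigma\in\{-1,1\}$ with $\sigma s_0\ge0$, and set
$$\psi(x',h):=|u_i(x',t+s_0+\sigma(h-h_0))|.$$
For $h\ge h_0/2$ we have $|s_0+\sigma(h-h_0)|\le h$. Hence $\psi\ge w_i$ near $(x_0',h_0)$, with equality at this point. By \eqref{abs} and (G2),
$$-\Delta\psi(x_0',h_0)=F_i(\bar U(x_0',t+s_0))\ge F_i(W(x_0',h_0)).$$
Thus $-\Delta w_i\ge F_i(W)$ in $\omega_i\times(0,\infty)$ in the viscosity sense, and therefore in the sense of distributions. Consequently,
\begin{equation}\label{super}
\iint\nabla w_i\cdot\nabla\theta\ge\iint F_i(W)\theta
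\end{equation}
for every nonnegative, compactly supported Lipschitz function $\theta$ which vanishes outside $\omega_i\times(0,\infty)$. (Approximate $\theta$ by $(\theta-\eps)_+$.)

Where $w_i$ is differentiable, its gradient equals that of $\psi$. Hence, for almost every $(x',h)$, there is $s_0\in[-h,h]$ such that
\begin{equation}\label{grad}
\begin{gathered}
|\nabla'w_i|=|\nabla'u_i(x',t+s_0)|,\qquad|\partial_hw_i|=|\partial_tu_i(x',t+s_0)|,\\
\hbox{and}\quad\partial_hw_i=0\ \hbox{ unless }|s_0|=h.
\end{gathered}
\end{equation}
For almost every $x'\notin\omega_i$, all these derivatives vanish.

\smallskip
{\it Step 2: A monotonicity formula in $h$.}
Let $\zeta\ge0$ be smooth with compact support in $\{h>0\}$. Put $D_\eps w:=(w(\cdot,h+\eps)-w(\cdot,h-\eps))/(2\eps)$. We may use $\theta=-\zeta D_\eps w_i$ in \eqref{super}. A change of variables gives
$$\iint\zeta\,\nabla w_i\cdot D_\eps\nabla w_i
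=\iint\frac{\zeta(h)-\zeta(h+\eps)}{2\eps}\,\nabla w_i(h)\cdot\nabla w_i(h+\eps),$$
which tends to $-\frac12\iint\zeta_h|\nabla w_i|^2$ as $\eps\to0$. Summing over $i$, we obtain
\begin{equation}\label{mono}
\iint\zeta_hE+\sum_i\iint\partial_hw_i\,\nabla'w_i\cdot\nabla'\zeta\le0,
\end{equation}
where
$$E:=\tfrac12|W_h|^2-\tfrac12|\nabla'W|^2+G(W).$$
By \eqref{grad}, $E(x',h)\to e\cdot T(x',t)e$ as $h\to0$, uniformly outside a null set.

Fix $\delta\in(0,1/2)$ and $0\le\eta\in C_c^\infty(\delta/2,\delta)$ with $\int\eta=1$. Write $\phi$ for $\phi(\cdot,t)$, and let $\zeta$ in \eqref{mono} approximate $\phi(x')\int_h^\infty\eta$. The last statement in \eqref{grad} controls the second term in \eqref{mono}, and we get
\begin{equation}\label{slice}
\int\phi\ e\cdot Te\,dx'\le\iint\phi\eta E+C\int_{-\delta}^{\delta}\int|\nabla'\phi|\,|\nabla U(x',t+s)|^2\,dx'\,ds.
\end{equation}
After integration in $t$, the last term is at most $C\delta I_k$, with $C$ independent of $\delta$.

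\smallskip
{\it Step 3: The term containing $E$ is negligible.}
Taking $\theta=\phi\eta w_i$ in \eqref{super} and summing over $i$ gives
$$(p+1)\iint\phi\eta\,G(W)\le\iint\phi\eta|\nabla W|^2-\frac12\iint|W|^2\Delta(\phi\eta).$$
Since $p>1$ and $|W|\le|U(x',t)|$, it follows that
\begin{equation}\label{end}
\iint\phi\eta E\le\iint\phi\eta|W_h|^2+C_\delta\int_{\{(x',t)\in B_2\}}|U(x',t)|^2\,dx'.
\end{equation}
By \eqref{L2}, the integral of the last term with respect to $t$ is $o(I_k)$.

For $(x',t)\in B_2$, set
$$Y(x'):=1+\int_{\{s:\,(x',s)\in B_4\}}\varrho(x',s)^{-m}\,ds.$$
The definition of $W$ and \eqref{point} imply $|W(x',\delta/2)|^{p+1}\le C_\delta Y(x')$. Since $\varrho$ is Lipschitz, we have $\varrho(x',t+s)^{1-m}\le CY(x')$ for $|s|\le\delta$. By \eqref{point} and \eqref{grad}, for $h<\delta$,
$$|W_h|\le CY^{m/(2m-2)}=CY^{(p+1)/(p+3)}.$$
Each $w_i$ is nonnegative and nonincreasing in $h$. Therefore
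$$\int_{\delta/2}^\delta|W_h|^2\,dh\le CY^{(p+1)/(p+3)}\,|W(x',\delta/2)|\le C_\delta Y^\kappa,$$
where
$$\kappa:=\frac{p+1}{p+3}+\frac1{p+1}<1.$$
By H\"older's inequality and \eqref{energy}, the integral of the first term on the right of \eqref{end} with respect to $t$ is at most $C_\delta I_k^\kappa$. Hence $\int\phi\,e\cdot Te\le C\delta I_k+o(I_k)$ for every $\delta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmL}]
{\it Step 1: An extremal solution.}
Suppose that there are nontrivial bounded solutions in $\R^n$ with all components in $\NK$. Choose one, $U$, which maximizes $\sum_i\dim X(u_i)$, and put $X_i:=X(u_i)$.

Let $z_k$ be $M_k$-peaks with $M_k\to\infty$. By \eqref{peak}, a subsequence of $U^{z_k}$ converges locally uniformly to a nontrivial bounded entire solution $\tilde U$, which we call a \emph{limit} of $U$. Its components are in $\NK$ by Lemma~\ref{lemtau}(ii), and clearly $X(\tilde u_i)\supset X_i$. By maximality,
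\begin{equation}\label{max}
X(\tilde u_i)=X_i\quad\hbox{for every limit $\tilde U$ and every $i$.}
\end{equation}

\smallskip
{\it Step 2: $X_i\ne\{0\}$ for all $i$.}
Assume $X_i=\{0\}$. For an $M$-peak $y$, let
$$S(y):=\bigl\{\nu\in{\mathbb S}^{n-1}:\ \tau\bigl(u_i,\nu^\perp\cap B(y,M\ell(y)/2)\bigr)>1/M\bigr\},$$
where $\tau(u_i,\emptyset):=0$. This set is open by Lemma~\ref{lemtau}(ii). We claim that $M$ can be chosen so that
\begin{equation}\label{zone}
|S(y)|\ge\frac{\ell(y)}{M|y|}\quad\hbox{for all $M$-peaks $y$ with }|y|\ge M\ell(y).
\end{equation}

If not, there are $k$-peaks $z_k$ with $\eps_k:=\ell(z_k)/|z_k|\le1/k$ and $|S(z_k)|<\eps_k/k$. We may assume that $z_k/|z_k|\to e$ and $U^{z_k}\to\tilde U$. By \eqref{max}, $X(\tilde u_i)=\{0\}$. Hence some hyperplane $\{z\cdot\nu_0=s_0\}$ with $\nu_0\perp e$ contains a disc $D$ with $\tau(\tilde u_i,D)>0$. For $n=2$ this is just the statement $e\notin X(\tilde u_i)$. For $n\ge3$ it follows from Lemmas~\ref{lemX}(ii) and~\ref{lemtau}(iv).

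In the variable of $U^{z_k}$, the hyperplane $\nu^\perp$ becomes $\{z\cdot\nu=-\nu\cdot z_k/\ell(z_k)\}$. By Lemma~\ref{lemtau}(i) and (ii), there is $\delta>0$ such that, for $k$ large, $S(z_k)$ contains all $\nu$ satisfying
$$|\nu-\nu_0|<\delta,\qquad\Bigl|\nu\cdot\frac{z_k}{|z_k|}+s_0\eps_k\Bigr|<\delta\eps_k.$$
This piece of a spherical zone has measure at least $c\,\eps_k$. The contradiction proves \eqref{zone}.

Fix such an $M$, and use the notation of Lemma~\ref{lemP}. By Lemma~\ref{lemtau}(i), each $\nu$ belongs to at most $MK$ of the sets $S(y_j)$. Therefore
\begin{equation}\label{sum}
\sum_{|y_j|\ge M\ell_j}\frac{\ell_j}{|y_j|}<\infty.
\end{equation}
Let $J_k$ be the union of the sets $J_k(x)$ over $1\le|x|\le2$. For $j\in J_k$ we have $M\ell_{kj}<1/2<|y_{kj}|<3$. Thus \eqref{sum} implies $\sum_{j\in J_k}\ell_{kj}\to0$. Choose $\Lambda_k\to\infty$ with $\Lambda_k\sum_{j\in J_k}\ell_{kj}\to0$. The set
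$$\Sigma_k:=\bigl\{s\in[1,2]:\ \bigl|s-|y_{kj}|\bigr|>\Lambda_k\ell_{kj}\hbox{ for all }j\in J_k\bigr\}$$
then has measure tending to $1$.

For $s\in[1,2]$, \eqref{trace} and \eqref{point} give
$$\Bigl(1-\frac nm\Bigr)I_k\le\int_{\partial B_s}\Bigl(s\,\nu\cdot T_k\nu+\frac n{p+1}U_k\cdot\partial_\nu U_k\Bigr)\le C\int_{\partial B_s}(1+\varrho_k^{-m}).$$
We integrate over $s\in\Sigma_k$ and use \eqref{cover} and \eqref{energy}:
$$I_k\le C+C\sum_{j\in J_k}\int_{|x|>\Lambda_k\ell_{kj}}|x|^{-m}\,dx\le C+C\Lambda_k^{n-m}I_k.$$
This is impossible, since $I_k\to\infty$.

\smallskip
{\it Step 3: If $X_i\ne\R^n$, then $|U(x)|\le C\dist(x,X_i)^{-\alpha}$.}
Otherwise there are points $x_k$ with
$$M_k:=\frac{\dist(x_k,X_i)}{2\ell(x_k)}\to\infty.$$
Let $z_k$ be a minimizer in the definition of $\varrho(x_k)$ with $M=M_k$. Then $z_k$ is an $M_k$-peak, $\ell(z_k)\le\ell(x_k)$ and $|z_k-x_k|\le\dist(x_k,X_i)/2$. Hence $\dist(z_k,X_i)\ge M_k\ell(z_k)\to\infty$. Consequently, the distance of the balls $B^k:=B(z_k,M_k\ell(z_k)/2)$ from $X_i$ tends to infinity. Let $\tilde U$ be a limit of $U^{z_k}$.

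If $\dim X_i=n-1$, then the sign of $u_i$ depends on one variable, and it changes at most $K$ times by Lemma~\ref{lemtau}(iii). So $u_i$ does not change sign in $B^k$ for $k$ large. Hence $X(\tilde u_i)=\R^n$, contrary to \eqref{max}.

If $1\le\dim X_i\le n-2$, fix $0\ne e_0\in X_i$ and put $H:=e_0^\perp$. Let $D_k$ be the orthogonal projection of $B^k$ onto $H$. Passing to a subsequence, we may assume that the discs $D_k$ are disjoint. Lemma~\ref{lemtau}(i) then gives $\tau(u_i,D_k)\to0$. The sign of $u_i$ is invariant along $e_0$, so
$$\tau(u_i,B^k\cap(z_k+H))=\tau(u_i,D_k)\to0.$$
By Lemma~\ref{lemtau}(ii) and (iv), all two-dimensional planes in $H$ are striped for $\tilde u_i$. By the invariance along $e_0$, so are all two-dimensional planes in $\R^n$. Lemma~\ref{lemX}(ii) yields $\dim X(\tilde u_i)\ge n-1$, again contrary to \eqref{max}.

\smallskip
{\it Step 4: Conclusion for bounded solutions.}
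Let $X:=\bigcap_iX_i$, and let $\pi$ be the orthogonal projection onto $X^\perp$. Since $|\pi x|\le C\max_i\dist(x,X_i)$, Step~3 gives $|U_k(x)|\le C|\pi x|^{-\alpha}$ for $x\notin X$. Hence $|T_k(x)|\le C|\pi x|^{-m}$.

Take $0\le\phi\in C_c^\infty(B_2)$ with $\phi=1$ on $B_1$. Testing ${\rm div}\,T_k=0$ with $\phi\,\pi x$, and splitting the integral according to whether $|\pi x|<\eps$, we obtain
$$\int\phi\tr(\pi T_k)=-\int\pi x\cdot T_k\nabla\phi\le C\eps I_k+C_\eps\quad\hbox{for every }\eps>0.$$
Applying Lemma~\ref{lemT} to an orthonormal basis of $X$, we deduce $\int\phi\tr T_k\le o(I_k)$. On the other hand, \eqref{trace} and \eqref{L2} give
$$\int\phi\tr T_k\ge\Bigl(1-\frac nm\Bigr)I_k-o(I_k).$$
Since $m>n$, this is a contradiction. Thus bounded entire solutions with components in $\NK$ are trivial.

\smallskip
{\it Step 5: A universal estimate.}
We show that any solution of \eqref{Sys} in a domain $\Omega$, with components in $\NK(\Omega)$, satisfies
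\begin{equation}\label{univ}
|U(x)|\le C(n,G,K)\dist(x,\partial\Omega)^{-\alpha}.
\end{equation}
If not, the Doubling Lemma \cite[Lemma~5.1]{PQS} provides such solutions $U^{(k)}$ in domains $\Omega_k$, and points $z_k$, with the following property. If $r_k:=|U^{(k)}(z_k)|^{-1/\alpha}$, then
$$B(z_k,kr_k)\subset\Omega_k\quad\hbox{and}\quad|U^{(k)}|\le2^\alpha r_k^{-\alpha}\ \hbox{ in }B(z_k,kr_k).$$
A subsequence of $r_k^\alpha U^{(k)}(z_k+r_k\,\cdot)$ converges to a nontrivial bounded entire solution. Its components are in $\NK$ by Lemma~\ref{lemtau}(ii), which contradicts Step~4. Applying \eqref{univ} in large balls proves the theorem in $\R^n$.

\smallskip
{\it Step 6: The half-space.}
Let $U$ be a nontrivial bounded solution in $\{x_n>0\}$ as in the theorem. Its odd extension, still denoted by $U$, solves \eqref{Sys} in $\R^n$. By \eqref{univ}, $|y_n|\le C_1\ell(y)$ for all $y$. We apply Lemma~\ref{lemP} with $M:=4C_1+4$, and claim that
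\begin{equation}\label{flux}
\int_{B_{kj}\cap\{x_n=0\}}|\partial_nU_k|^2\ge c\,\ell_{kj}^{n-1-m}.
\end{equation}
Otherwise, \eqref{peak} and compactness would give a solution in $B_{M/2}$ which is nonzero at the origin and has zero Cauchy data on a hyperplane $\{z_n=h\}$, $|h|\le C_1$. This is excluded by unique continuation for the inequality $|\Delta U|\le C|U|$, which holds for vector-valued functions \cite{Ar}.

Let $0\le\phi\in C_c^\infty(B_3)$ with $\phi=1$ on $B_2$. Since ${\rm div}\,T_k=0$,
$$\frac12\int_{\{x_n=0\}}\phi\,|\partial_nU_k|^2=-\int_{\{x_n>0\}}T_ke_n\cdot\nabla\phi\le CI_k.$$
By \eqref{flux}, $\sum\ell_{kj}^{n-1-m}\le CI_k$, where the sum is over all $B_{kj}\subset B_2$. At most $C\eps^{-n}$ of these disjoint balls have $\ell_{kj}\ge\eps$. Hence \eqref{point} and \eqref{cover} yield
$$I_k\le C+C\sum\ell_{kj}^{n-m}\le C_\eps+C\eps I_k.$$
For $\eps$ small this contradicts $I_k\to\infty$.
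\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
For $\tilde F=0$, part (i) is \eqref{univ}. In general we repeat Step~5 of the preceding proof. The failure of (i) now also gives $r_k\to0$, so the rescaled perturbations tend to zero locally uniformly. The limit is therefore again a nontrivial bounded entire solution of \eqref{Sys} with components in $\NK$.

If (ii) fails, take solutions $U^{(k)}$ with maxima $r_k^{-\alpha}\to\infty$ of $|U^{(k)}|$, attained at points $z_k$. By (i), $\dist(z_k,\partial\Omega)\le Cr_k$. As in \cite{GS2}, boundary estimates show that a subsequence of $r_k^\alpha U^{(k)}(z_k+r_k\,\cdot)$ converges to a nontrivial bounded solution of \eqref{Sys} in a half-space, vanishing on its boundary. Its components are in $\NK$ by Lemma~\ref{lemtau}(ii). This contradicts Theorem~\ref{thmL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The nodal condition is sufficient by Theorem~\ref{thmE}(ii). Conversely, a bounded set of solutions is relatively compact in $C^{2,1/2}(\bar\Omega)$, and its closure consists of solutions. It is thus enough to find one $K$ for all solutions close to a given solution $U_0$.

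Put $\Phi(U):=F(U)+BU$. Let $\varphi_1,\dots,\varphi_d$ be a basis of the kernel of the self-adjoint Dirichlet operator $\Delta+\Phi'(U_0)$. The holomorphic implicit function theorem provides, for small $\sigma\in{\mathbb C}^d$, a locally unique solution $(U(\cdot,\sigma),c(\sigma))$ near $(U_0,0)$ of
$$\Delta U+\Phi(U)+\sum_jc_j\varphi_j=0,\qquad U|_{\partial\Omega}=0,\qquad\int_\Omega(U-U_0)\cdot\varphi_j=\sigma_j.$$
It depends holomorphically on $\sigma$. Every solution of \eqref{Pert} close to $U_0$ and vanishing on $\partial\Omega$ equals $U(\cdot,\sigma)$ for some small real $\sigma$.

We use Morrey's theorem \cite{Mo}: classical solutions of analytic semilinear systems with principal part $\Delta$ are analytic up to any analytic boundary portion on which they vanish. It applies first to $U_0$ and the $\varphi_j$. Next, $U(x,\sigma)$ is harmonic in $\sigma\in\R^{2d}$, so it solves such a system with principal part $\Delta_x+\Delta_\sigma$. Hence $U$ is analytic in $(x,\sigma)$ up to $\partial\Omega$.

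Let $w$ be a component of $U(\cdot,\sigma)$, with $\sigma$ real and small. Given a disc $D\subset\Omega$ and a set $Q$ as in the definition of $\tau$, choose a regular value $\eps\in(0,1)$ of $w|_D$ with $\eps<\min_Q|w|$. Put $g:=w-\eps$ and $\Gamma:=D\cap g^{-1}(0)$. Consider the sets
$$\Gamma\cap L\qquad\hbox{and}\qquad\{x\in\Gamma:\ \partial_\xi w(x)=0\},$$
where $L$ is a line and $\xi$ is a unit vector, both in the hyperplane of $D$. They are fibres of bounded subanalytic families with parameters $\sigma,\eps,D,L,\xi$. The number of connected components of such fibres is uniformly bounded \cite[Theorem~3.14]{BM}, say by $K_0$.

For almost every $L$ the first set is discrete, so it has at most $K_0$ points. This settles the case $n=2$. If $n=3$, then the second set is discrete for almost every $\xi$, by Sard's theorem. The area formula for the Gauss map gives $\int_\Gamma|A|\le\pi K_0$. Thus $w\in\NK(\Omega)$ for every integer $K\ge\pi K_0$.
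\end{proof}

\begin{proof}[Proof of Corollary~\ref{corS}]
The nonlinearity in \eqref{Sch} is the gradient of
$$G=\frac{|u|^{p+1}+|v|^{p+1}}{p+1}+\frac\beta{q+2}|uv|^{q+2},\qquad q>-1.$$
If this gradient vanishes at $(u,v)\ne0$, then $uv\ne0$, $|u|^{q+2}=-\beta|v|^{q+2}$ and $|v|^{q+2}=-\beta|u|^{q+2}$. This forces $\beta=-1$, so (G3) holds. For $\beta\ge0$, conditions (G1) and (G2) are clear.

For $\beta<0$ we use the unknowns $a:=(u+v)/\sqrt2$ and $b:=(u-v)/\sqrt2$. This orthogonal change preserves the gradient form of the system, and $G$ is even in both $a$ and $b$. If $a,b>0$ and $a\ne b$, then $u>|v|>0$ and
$$2G_{ab}=G_{uu}-G_{vv}=p\bigl(u^{p-1}-|v|^{p-1}\bigr)-\beta(q+1)|uv|^q(u^2-v^2)\ge0.$$
Since $\nabla G$ is continuous, (G2) follows. In both cases the linear terms have the form $BU$ with $B$ symmetric, and for $q=0$ the function $G$ is a polynomial. The assertions now follow from Theorems~\ref{thmL}--\ref{thmC}.
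\end{proof}

\begin{thebibliography}{99}

\bibitem{AKW} O. Agudelo, J. K\"ubler and T. Weth: Spiraling solutions of nonlinear Schr\"odinger equations. Proc. Roy. Soc. Edinburgh Sect. A 152 (2022), 592--625.

\bibitem{Ar} N. Aronszajn: A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{BL} A. Bahri and P.-L. Lions: Solutions of superlinear elliptic equations and their Morse indices. Comm. Pure Appl. Math. 45 (1992), 1205--1215.

\bibitem{BDW} T. Bartsch, E.N. Dancer and Z.-Q. Wang: A Liouville theorem, a-priori bounds, and bifurcating branches of positive solutions for a nonlinear elliptic system. Calc. Var. Partial Differential Equations 37 (2010), 345--361.

\bibitem{BPQ} T. Bartsch, P. Pol\'a\v cik and P. Quittner: Liouville-type theorems and asymptotic behavior of nodal radial solutions of semilinear heat equations. J. Eur. Math. Soc. 13 (2011), 219--247.

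\bibitem{BY} F. Bian and H. Yang: On the sharpness of a Liouville exponent in a competitive elliptic Schr\"odinger system. Preprint, arXiv:2611.11198.

\bibitem{BM} E. Bierstone and P.D. Milman: Semianalytic and subanalytic sets. Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{Br} F. Brock: Continuous rearrangement and symmetry of solutions of elliptic problems. Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{DWW} E.N. Dancer, J. Wei and T. Weth: A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 953--969.

\bibitem{DW} E.N. Dancer and T. Weth: Liouville-type results for non-cooperative elliptic systems in a half-space. J. London Math. Soc. 86 (2012), 111--128.

\bibitem{EL} M.J. Esteban and P.-L. Lions: Existence and non-existence results for semilinear elliptic problems in unbounded domains. Proc. Roy. Soc. Edinburgh Sect. A 93 (1982), 1--14.

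\bibitem{Fa} A. Farina: On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$. J. Math. Pures Appl. 87 (2007), 537--561.

\bibitem{GS} B. Gidas and J. Spruck: Global and local behavior of positive solutions of nonlinear elliptic equations. Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{GS2} B. Gidas and J. Spruck: A priori bounds for positive solutions of nonlinear elliptic equations. Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{Mo} C.B. Morrey: On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, II. Amer. J. Math. 80 (1958), 198--237.

\bibitem{OA} OpenAI: The subcritical H\'enon--Lane--Emden conjecture. Preprint (2026), github.com/openai/math.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet: Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part I: elliptic equations and systems. Duke Math. J. 139 (2007), 555--579.

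\bibitem{Q} P. Quittner: Liouville theorem and a priori estimates of radial solutions for a non-cooperative elliptic system. arXiv preprint (2021).

\bibitem{QS} P. Quittner and Ph. Souplet: Optimal Liouville-type theorems for noncooperative elliptic Schr\"odinger systems and applications. Comm. Math. Phys. 311 (2012), 1--19.

\bibitem{WW} J. Wei and T. Weth: Radial solutions and phase separation in a system of two coupled Schr\"odinger equations. Arch. Ration. Mech. Anal. 190 (2008), 83--106.

\end{thebibliography}

\end{document}
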